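\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,a4wide}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[A Short Proof of Orbital Stability on a Flat 2-Torus]
{A Short Proof of the Orbital Stability of First Laplacian Eigenstates
on a Flat 2-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any flat 2-torus, the first eigenfunctions of the Laplacian are steady
vorticities of the incompressible Euler equation. G.~Wang proved that they are
stable up to translations in $L^p$ for every $1<p<\infty$. We give a short,
self-contained proof that treats all tori at once. It rests on two observations:
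(i) after truncating the vorticity, Parseval's identity supplies the compactness
previously obtained from Burton's theory of rearrangements; (ii) if the origin
is placed at a maximum point of a first eigenfunction, then its maximum value
and its moments of orders $2$, $3$ and $4$ determine it up to finitely many
choices. Neither the sixth-order Casimir nor a classification of translational
orbits is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{The Euler equation on a flat 2-torus}

Let $\Lambda\subset\mathbb R^2$ be a lattice of rank two, and let
$\mathbb T=\mathbb R^2/\Lambda$. We normalize Lebesgue measure on $\mathbb T$ to
have total mass one, and write $\av f$ for the integral of $f$ and $\|f\|_p$ for
its $L^p$ norm. The normalization changes norms and energy by constant factors
only. The vorticity $\omega$ of an ideal fluid on $\mathbb T$ with zero mean
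velocity satisfies
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\mathsf G\omega\cdot\nabla\omega=0,
\qquad \nabla^\perp=(\partial_2,-\partial_1),
\end{equation}
where $\mathsf Gf$ is the mean-zero solution $\psi$ of $-\Delta\psi=f-\av f$.
Smooth solutions have two basic invariants (see \cite{MB}):
\begin{itemize}
\item[(C1)] the kinetic energy $E(\omega)=\frac12\av{\omega\,\mathsf G\omega}$;
\item[(C2)] the rearrangement class $\mathcal R_\omega$, consisting of the
functions $g$ such that $\{g>s\}$ and $\{\omega>s\}$ have the same measure for
all $s\in\mathbb R$.
\end{itemize}
The integrals $\av{F(\omega)}$, called Casimirs, depend only on
$\mathcal R_\omega$. Conversely, two bounded functions lie in the same
rearrangement class if their Casimirs agree for every continuous $F$.

\subsection{Dual lattice and first eigenspace}

Let $\Lambda^*$ be the lattice of all $\bm k\in\mathbb R^2$ with
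$\bm k\cdot\Lambda\subset\mathbb Z$. The functions
$e_{\bm k}(\bm x)=e^{2\pi{\rm i}\bm k\cdot\bm x}$, $\bm k\in\Lambda^*$, form an
orthonormal basis of $L^2(\mathbb T;\mathbb C)$, and
$-\Delta e_{\bm k}=4\pi^2|\bm k|^2e_{\bm k}$. We put
$\hat f(\bm k)=\av{fe_{-\bm k}}$.

Let $S$ be the set of shortest nonzero vectors of $\Lambda^*$, and let $\rho$ be
their length. The first positive eigenvalue of $-\Delta$ is
$\lambda_1=4\pi^2\rho^2$. Its eigenspace $\mathbb E_1$ consists of the
real-valued linear combinations of the $e_{\bm k}$ with $\bm k\in S$. Since
$\mathsf Gw=w/\lambda_1$ for $w\in\mathbb E_1$, each such $w$ is a steady
solution of \eqref{euler}.

\subsection{Main theorem}

Fix $1<p<\infty$. As in \cite{W}, a perturbed flow is only required to be
continuous in time and to preserve (C1) and (C2).

\begin{definition}
An \emph{$L^p$-admissible map} is a continuous map $\zeta$ from $\mathbb R$ into
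the mean-zero functions of $L^p(\mathbb T)$ such that $E(\zeta(t))=E(\zeta(0))$
and $\zeta(t)\in\mathcal R_{\zeta(0)}$ for all $t\in\mathbb R$.
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{W}.

\begin{theorem}[G.~Wang]\label{thm}
Let $\bar\omega\in\mathbb E_1$ and $\varepsilon>0$. There is a $\delta>0$ such
that every $L^p$-admissible map $\zeta$ with $\|\zeta(0)-\bar\omega\|_p<\delta$
satisfies
\[
\min_{\bm q\in\mathbb T}\|\zeta(t)-\bar\omega(\cdot-\bm q)\|_p<\varepsilon
\qquad\forall\,t\in\mathbb R.
\]
\end{theorem}

\subsection{Comments and outline of the proof}

The $L^2$ stability of the whole space $\mathbb E_1$ follows from conservation
of energy and enstrophy, by Arnold's method \cite{A}. Wirosoetisno and Shepherd
\cite{WS} proposed using higher Casimirs to separate the states within
$\mathbb E_1$. Wang and Zuo \cite{WZ} proved Theorem \ref{thm} for rectangular
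and square tori with Burton's variational method \cite{B1,B2}, and Elgindi
\cite{E} obtained a quantitative $L^2$ version on the square torus by means of a
cut-off quartic Casimir. The general case was settled in \cite{W}. There Burton's
method is combined with a case analysis according to $\dim\mathbb E_1$, and the
hexagonal torus is handled with the Casimirs of orders $2$, $3$, $4$ and $6$.
More recently, F.~Wang, G.~Wang and Zhu \cite{WWZ} proved quantitative $L^2$
estimates on all tori. They use cut-off versions of the same four Casimirs, which
they express through the elementary symmetric polynomials of the squared
amplitudes.

We keep the overall plan of \cite{WZ,W}, which is organized around the set
\[
\mathcal C_{\bar\omega}=\mathcal R_{\bar\omega}\cap\mathbb E_1,
\]
but we replace the arguments for both of its main steps.
\begin{itemize}
\item[(1)] \emph{Perturbed flows stay near $\mathcal C_{\bar\omega}$.} We
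truncate the vorticity at the height $\|\bar\omega\|_\infty$. By (C2), the part
removed is small in $L^p$ for all time. The part that remains is bounded, so
Arnold's $L^2$ argument applies to it for every $p$. This replaces the variational
characterization of $\mathcal C_{\bar\omega}$, the weak compactness and uniform
convexity arguments, and the results on rearrangements quoted in \cite{W}. The
step is close in spirit to the cut-off Casimirs of \cite{E,WWZ}. The difference
is that we also truncate inside the energy and the enstrophy, which is what allows
$p\ne2$.

\item[(2)] \emph{Up to translations, $\mathcal C_{\bar\omega}$ is finite.} We
move a maximum point of $w\in\mathcal C_{\bar\omega}$ to the origin. Its three
Fourier coefficients then have a common imaginary part, so four real unknowns
remain. A single identity, \eqref{key}, recovers them up to finitely many choices
from $\max w$ and the Casimirs of orders $2$, $3$ and $4$. Vanishing coefficients
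need no separate treatment, so all tori are covered together.
\end{itemize}
The theorem then follows from the intermediate value theorem.

The moment formulas of Lemma \ref{moments} appear, in other coordinates, in
\cite{W,WWZ}, and the use of Vieta's formulas follows \cite{WWZ}. The sup norm is
used in \cite{W} when $\dim\mathbb E_1\le4$, where it is just the sum of the
amplitudes. The normalization at a maximum point and the identity \eqref{key} are,
as far as we know, new in this problem. Like \cite{W}, and unlike \cite{E,WWZ},
we obtain no rate for $\delta$ in terms of $\varepsilon$.

Section \ref{sec2} contains three elementary lemmas, and Section \ref{sec3}
contains the proof. None of the results just discussed is used.

\section{Preliminaries}\label{sec2}

\subsection{First eigenfunctions and their moments}

\begin{lemma}\label{vectors}
There are $\bm k_1,\bm k_2,\bm k_3\in\Lambda^*$ such that $\bm k_1,\bm k_2$ are
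linearly independent, $\bm k_1+\bm k_2+\bm k_3=0$, and
$S\subset\{\pm\bm k_1,\pm\bm k_2,\pm\bm k_3\}$.
\end{lemma}

\begin{proof}
Distinct points of $S$ lie on the circle of radius $\rho$ and are at least $\rho$
apart, so the angle between them is at least $\pi/3$. Since $S=-S$, either $S$
has at most four points or it is the vertex set of a regular hexagon. In the first
case, choose independent $\bm k_1,\bm k_2\in\Lambda^*$ with
$S\subset\{\pm\bm k_1,\pm\bm k_2\}$ and put $\bm k_3=-\bm k_1-\bm k_2$. In the
second, take alternate vertices.
\end{proof}

Fix these vectors. For real $t_1,t_2,t_3$ we have
\begin{equation}\label{relation}
t_1\bm k_1+t_2\bm k_2+t_3\bm k_3=0\quad\Longleftrightarrow\quad t_1=t_2=t_3.
\end{equation}
Every $w\in\mathbb E_1$ can be written as
\begin{equation}\label{form}
w=\sum_{j=1}^3(u_j+\overline{u_j}),\qquad u_j=z_je_{\bm k_j},\quad
z_j\in\mathbb C,
\end{equation}
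where $z_j=0$ if $\bm k_j\notin S$.

\begin{lemma}\label{moments}
For $w$ as in \eqref{form},
\[
\av{w^2}=2\sum_j|z_j|^2,\qquad
\av{w^3}=12\operatorname{Re}(z_1z_2z_3),\qquad
\av{w^4}=\frac32\av{w^2}^2+12\sum_{j<l}|z_j|^2|z_l|^2.
\]
\end{lemma}

\begin{proof}
By \eqref{relation}, a monomial $\prod_ju_j^{m_j}\overline{u_j}^{\,n_j}$ has mean
zero unless $m_1-n_1=m_2-n_2=m_3-n_3$. In degree at most four, this leaves only
$u_1u_2u_3$, its conjugate, and products of the $|u_j|^2$. The multinomial theorem
now gives the first two formulas, together with
$\av{w^4}=6\sum_j|z_j|^4+24\sum_{j<l}|z_j|^2|z_l|^2$, which is the third.
\end{proof}

\subsection{Energy and enstrophy}

The following facts are standard. We state them without a mean-zero assumption,
because truncation does not preserve the mean.

\begin{lemma}\label{energy}
There are constants $C,\kappa>0$ such that:
\begin{itemize}
\item[(i)] $|E(f)-E(g)|\le C\|f+g\|_p\|f-g\|_p$ for all $f,g\in L^p(\mathbb T)$;
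\item[(ii)] the functional $D(f)=\av{f^2}-2\lambda_1E(f)$ vanishes on
$\mathbb E_1$, and
\[
D(f)\ge\kappa\min_{w\in\mathbb E_1}\|f-w\|_2^2\qquad\forall\,f\in L^2(\mathbb T).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $p\le2$. Since $\sum_{\bm k\ne0}|\bm k|^{-2p}<\infty$,
H\"older's inequality and the Hausdorff--Young inequality
$\|\hat f\|_{\ell^{p/(p-1)}}\le\|f\|_p$ give
\[
\|\mathsf Gf\|_\infty\le\sum_{\bm k\ne0}\frac{|\hat f(\bm k)|}{4\pi^2|\bm k|^2}
\le C\|f\|_p.
\]
It remains to note that $E(f)-E(g)=\frac12\av{(f-g)\,\mathsf G(f+g)}$, by the
symmetry of $\mathsf G$.

(ii) By Parseval's identity,
\[
D(f)=|\hat f(0)|^2+\sum_{\bm k\ne0}\Bigl(1-\frac{\rho^2}{|\bm k|^2}\Bigr)
|\hat f(\bm k)|^2.
\]
The weights vanish on $S$. Since $\Lambda^*$ is discrete, they have a positive
lower bound off $S$.
\end{proof}

\section{Proof}\label{sec3}

We now fix $\bar\omega\in\mathbb E_1$.

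\subsection{Compactness by truncation}

\begin{proposition}\label{compact}
Suppose that $f_n\to\bar\omega$ in $L^p(\mathbb T)$, $g_n\in\mathcal R_{f_n}$ and
$E(g_n)=E(f_n)$. Then a subsequence of $\{g_n\}$ converges in $L^p(\mathbb T)$ to
an element of $\mathcal C_{\bar\omega}$.
\end{proposition}

\begin{proof}
Let $M=\|\bar\omega\|_\infty$, let $T(s)$ be the point of $[-M,M]$ nearest to
$s$, and put $h_n=T(g_n)$. Since $g_n\in\mathcal R_{f_n}$ and $\bar\omega$ takes
its values in $[-M,M]$,
\begin{equation}\label{tail}
\|g_n-h_n\|_p=\|f_n-T(f_n)\|_p\le\|f_n-\bar\omega\|_p\to0.
\end{equation}
Moreover, $T(f_n)\to\bar\omega$ in measure. By bounded convergence,
\begin{equation}\label{casimir}
\av{F(h_n)}=\av{F(T(f_n))}\to\av{F(\bar\omega)}\qquad\forall\,F\in C(\mathbb R).
\end{equation}

By \eqref{tail} and Lemma \ref{energy}(i),
\[
E(h_n)=E(g_n)+o(1)=E(f_n)+o(1)\to E(\bar\omega).
\]
Together with \eqref{casimir} for $F(s)=s^2$, this gives
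$D(h_n)\to D(\bar\omega)=0$. By Lemma \ref{energy}(ii), the $L^2$ distance from
the bounded sequence $\{h_n\}$ to the finite-dimensional space $\mathbb E_1$ tends
to zero. Hence, along a subsequence, $h_n\to w$ in $L^2(\mathbb T)$ for some
$w\in\mathbb E_1$.

As $|h_n|\le M$, bounded convergence shows that $h_n\to w$ in $L^p(\mathbb T)$
and that $\av{F(h_n)}\to\av{F(w)}$ for all continuous $F$. Thus $g_n\to w$ in
$L^p(\mathbb T)$ by \eqref{tail}, and $w\in\mathcal R_{\bar\omega}$ by
\eqref{casimir}.
\end{proof}

\subsection{Finiteness of $\mathcal C_{\bar\omega}$ up to translations}

\begin{proposition}\label{finite}
Only finitely many $w\in\mathcal C_{\bar\omega}$ attain their maximum at the
origin. Consequently, $\mathcal C_{\bar\omega}$ is a finite union of translational
orbits.
\end{proposition}

\begin{proof}
Write such a $w$ as in \eqref{form}. Since
$0=\nabla w(0)=-4\pi\sum_j(\operatorname{Im}z_j)\bm k_j$, it follows from
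\eqref{relation} that
\[
z_j=a_j+{\rm i}b,\qquad j=1,2,3,
\]
for some real $a_1,a_2,a_3,b$. Put $s_1=a_1+a_2+a_3$,
$s_2=a_1a_2+a_1a_3+a_2a_3$ and $s_3=a_1a_2a_3$.

The continuous functions $w$ and $\bar\omega$ are equimeasurable, so they have the
same maximum and the same moments. By Lemma \ref{moments}, the following four
numbers therefore depend only on $\bar\omega$:
\begin{align*}
c_1&:=\tfrac12w(0)=s_1,\\
c_2&:=\textstyle\sum_j|z_j|^2=s_1^2-2s_2+3b^2,\\
c_3&:=\operatorname{Re}(z_1z_2z_3)=s_3-s_1b^2,\\
c_4&:=\textstyle\sum_{j<l}|z_j|^2|z_l|^2
=(s_2^2-2s_1s_3)+2b^2(s_1^2-2s_2)+3b^4.
\end{align*}
We have $c_1^2-c_2=2s_2-3b^2$ and $c_4+2c_1c_3=s_2^2-4s_2b^2+3b^4$. Hence
\begin{equation}\label{key}
s_2^2=(c_1^2-c_2)^2-3(c_4+2c_1c_3).
\end{equation}
So $s_1=c_1$ is fixed, and $s_2$ has at most two possible values. For each of them,
$c_2$ determines $b^2$, and then $c_3$ determines $s_3$. Finally, $a_1,a_2,a_3$ are
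the roots of $X^3-s_1X^2+s_2X-s_3$. This leaves finitely many choices for
$(z_1,z_2,z_3)$.

The second assertion follows because $\mathcal C_{\bar\omega}$ is invariant under
translations, and each of its elements has a translate whose maximum is attained at
the origin.
\end{proof}

\begin{remark}
Although this is not needed below, $s_2$ has a geometric meaning. The Hessian of
$w$ at the origin is $-8\pi^2\sum_ja_j\,\bm k_j\otimes\bm k_j$, and its determinant
is $64\pi^4\det(\bm k_1,\bm k_2)^2s_2$. At a maximum point we therefore have
$s_2\ge0$. Thus $(z_1,z_2,z_3)$ is determined up to permutation and simultaneous
conjugation, which recovers the bound of $12$ orbits found in \cite{W}.
\end{remark}

\subsection{Proof of Theorem \ref{thm}}

For $f\in L^p(\mathbb T)$, let
\[
d(f)=\min_{\bm q\in\mathbb T}\|f-\bar\omega(\cdot-\bm q)\|_p.
\]
This function is continuous on $L^p(\mathbb T)$ and invariant under translations.
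By Proposition \ref{finite}, the set $d(\mathcal C_{\bar\omega})$ is finite, so we
can choose $r\in(0,\varepsilon)$ outside it.

Suppose that no $\delta$ has the required property. Then there are
$L^p$-admissible maps $\zeta_n$ with
$\|\zeta_n(0)-\bar\omega\|_p<\min\{r,1/n\}$ such that $d(\zeta_n(t))\ge\varepsilon$
for some $t$ depending on $n$. Since $d(\zeta_n(0))<r<\varepsilon$, the
intermediate value theorem gives times $t_n$ with $d(\zeta_n(t_n))=r$.
Proposition \ref{compact}, applied to $f_n=\zeta_n(0)$ and $g_n=\zeta_n(t_n)$,
yields $w\in\mathcal C_{\bar\omega}$ with $d(w)=r$. This contradicts the choice of
$r$. \qed

\end{document}
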